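\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\arc}[1]{\xrightarrow{#1}}
\renewcommand{\epsilon}{\varepsilon}

\title{Extensions of partial cyclic orders, descent classes and arc reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short bijective proof that the total cyclic orders on $\{1,\ldots,n+1\}$ with prescribed orientations of the triples $(i,i+1,i+2)$ are as numerous as the permutations in a descent class. The proof uses a single operation, which reverses the small elements on two complementary arcs of the circle. It also yields Ramassamy's interpretations of the Euler and Entringer numbers. We include a uniform derivation of his recurrences for the case when triples are also taken modulo the number of elements.
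\end{abstract}

\section{Introduction}
\label{sec:introduction}

This paper is about the enumeration of total cyclic orders in which every three consecutive integers have a prescribed orientation. We show that a sequence of reversals turns this problem into its linear analogue, the enumeration of permutations with prescribed ascents and descents.

Write $[n]=\{1,\ldots,n\}$. A \emph{total cyclic order} $Z$ on $[n]$ is an arrangement of $[n]$ around an oriented circle, considered up to rotation. The set of these arrangements is denoted by $\calZ_n$. Circles and arcs are always read in the positive direction. For distinct $x,y,z\in[n]$ we set
\[
[x,y,z]_Z=
\begin{cases}
+ &\text{if, starting from $x$, one meets $y$ before $z$},\\
- &\text{otherwise},
\end{cases}
\]
and we identify $\pm$ with $\pm1$. Clearly $[x,y,z]_Z=[y,z,x]_Z$, and passing to the mirror image of $Z$ changes all these signs.

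Prescribing some of the signs leads to an extension problem for partial cyclic orders. In general there may be no solution~\cite{M76}, and deciding whether there is one is NP-complete~\cite{GM77}. Ramassamy~\cite{R18} counted the solutions for the following three families.

\begin{definition}
Let $n\geq3$, let $w=\epsilon_1\cdots\epsilon_{n-2}$ be a word in the letters $+$ and $-$, and let $\eta,\eta'\in\{+,-\}$. We put
\begin{align*}
\calP_w&:=\{Z\in\calZ_n \mid [i,i+1,i+2]_Z=\epsilon_i \text{ for } 1\leq i\leq n-2\},\\
\calQ_w^{\eta}&:=\{Z\in\calP_w \mid [n-1,n,1]_Z=\eta\},\\
\calR_w^{\eta,\eta'}&:=\{Z\in\calQ_w^{\eta} \mid [n,1,2]_Z=\eta'\}.
\end{align*}
\end{definition}

The theorem that we reprove \cite[Theorem~2.2]{R18} says that each $\calP_w$ is in bijection with a descent class of permutations. We know of four earlier proofs. The statement first appears, in the language of $3$-descents, in a paper of Chebikin~\cite[Theorem~2.3]{C08}, with a proof due to Pylyavskyy that counts points on nested arcs. Chebikin gives a second proof~\cite[Section~3]{C08}, and Ramassamy a third one~\cite[Section~4]{R18}. Each of these three encodes both kinds of objects by sequences of integers, shows that the encodings are bijective, and compares consecutive terms of the sequences.

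The fourth and shortest proof comes from the work of Ayyer, Josuat-Verg\`es and Ramassamy~\cite[Theorem~2.5]{AJR20}. They show that taking partial sums modulo $1$ preserves Lebesgue measure, and deduce that $\#\calP_w$ is the normalized volume of the part of a unit cube where each $x_i+x_{i+1}-1$ has a prescribed sign. Replacing every other $x_i$ by $1-x_i$ gives an order polytope, whose normalized volume counts a descent class~\cite{S86}. This argument equates volumes and does not produce a bijection.

The proof given here needs no encoding, no inequality and no measure. It applies a sequence of involutions to the circle, so bijectivity is automatic. All that has to be checked is that reversing the word $UV$ gives the reversal of $V$ followed by the reversal of $U$. The refinement by Entringer numbers takes one more sentence. The resulting map is the inverse of Ramassamy's bijection (Remark~\ref{rem:same}). What we believe to be new is its factorization into involutions, and the proof which this makes possible.

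\subsection*{Outline of the paper}

Section~\ref{sec:P} contains the statement of the main theorem and its consequences for the Euler and Entringer numbers. Section~\ref{sec:QR} states Ramassamy's recurrences for $\calQ_w^\eta$ and $\calR_w^{\eta,\eta'}$. The whole proof of the main theorem is in Subsections~\ref{subsec:reversals} and~\ref{subsec:bijection}, and relies on no other result. The recurrences are proved independently in Section~\ref{sec:proofQR}, so that all three families are covered. There the method is that of~\cite{R18}, and we only arrange it so as to treat all the cases together. Results of~\cite{R18} are numbered as in the arXiv version.

\section{Enumeration of \texorpdfstring{$\calP_w$}{Pw}, Euler numbers and Entringer numbers}
\label{sec:P}

\subsection{Descent classes}

Let $\calS_n$ be the set of permutations of $[n]$. The \emph{descent pattern} of $\sigma\in\calS_n$ is the word $\delta_1\cdots\delta_{n-1}$, where $\delta_i$ is the sign of $\sigma(i+1)-\sigma(i)$. The permutations with descent pattern $v$ form the \emph{descent class} $\calS_v$. Those with pattern $+-+-\cdots$ are called up/down. In $\calS_n$ they are counted by the Euler number $E_n$~\cite{A79}, and the Entringer number $e_{n,j}$ counts those for which $\sigma(n)=j$~\cite{E66}.

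\subsection{From descent classes to total cyclic orders}

For a word $w=\epsilon_1\epsilon_2\cdots$, let $w^*$ be the word of the same length whose $i$-th letter is $(-1)^{i-1}\epsilon_i$. Let $c_Z(x,y)$ be the number of elements of $Z$ lying strictly inside the arc from $x$ to $y$.

\begin{theorem}
\label{thm:main}
For every $n\geq2$ there is a bijection $G:\calS_n\to\calZ_{n+1}$ which maps $\calS_{w^*}$ onto $\calP_w$ for every $w\in\{+,-\}^{n-1}$. In particular,
\begin{equation}
\#\calP_w=\#\calS_{w^*}.
\end{equation}
Moreover, for every $\sigma\in\calS_n$,
\begin{equation}
\label{eq:last}
\sigma(n)=
\begin{cases}
1+c_{G(\sigma)}(n+1,n) &\text{if $n$ is even},\\
1+c_{G(\sigma)}(n,n+1) &\text{if $n$ is odd}.
\end{cases}
\end{equation}
\end{theorem}

For $w=+\cdots+$, the class $\calS_{w^*}$ consists of the up/down permutations. This gives Corollaries~2.4 and~2.5 of~\cite{R18}, the case $n=1$ being trivial.

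\begin{corollary}
Exactly $E_n$ total cyclic orders $Z$ on $[n+1]$ satisfy $[i,i+1,i+2]_Z=+$ for all $1\leq i\leq n-1$. Exactly $e_{n,j}$ of them also satisfy $c_Z(n+1,n)=j-1$ if $n$ is even, or $c_Z(n,n+1)=j-1$ if $n$ is odd.
\end{corollary}

\section{Enumeration of \texorpdfstring{$\calQ_w^\eta$}{Qw} and \texorpdfstring{$\calR_w^{\eta,\eta'}$}{Rw} by boustrophedons}
\label{sec:QR}

\subsection{Types and weights}

Let $Z\in\calZ_n$ and write $p=n-1$ and $q=n$. To study $\calQ_w^\eta$ we mark the elements $1,p,q$, assuming $n\geq3$. To study $\calR_w^{\eta,\eta'}$ we mark $1,2,p,q$, assuming $n\geq4$. The \emph{type} of $Z$ is the cyclic order of its marked elements. These elements cut the circle into three or four arcs, which we number as in Table~\ref{tab:types}, in agreement with~\cite{R18}. The \emph{weight} of $Z$ is the monomial $\prod_\ell X_\ell^{i_\ell}$, where $i_\ell$ is the number of unmarked elements on arc $\ell$.

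\begin{table}[htbp]
\[
\begin{array}{cl@{\qquad}cl}
(+)&1\arc3 p\arc1 q\arc2 1 & (-)&1\arc3 q\arc1 p\arc2 1\\[3pt]
(1)&1\arc3 2\arc4 p\arc1 q\arc2 1 & (4)&1\arc3 2\arc4 q\arc1 p\arc2 1\\[3pt]
(2)&1\arc3 p\arc1 2\arc4 q\arc2 1 & (5)&1\arc3 q\arc1 2\arc4 p\arc2 1\\[3pt]
(3)&1\arc3 p\arc4 q\arc1 2\arc2 1 & (6)&1\arc3 q\arc4 p\arc1 2\arc2 1
\end{array}
\]
\caption{The types. Each arrow is an arc and carries its number.}
\label{tab:types}
\end{table}

Let $Q_w^{\eta}$ (resp.\ $R_w^{(\alpha)}$) be the sum of the weights of the elements of $\calP_w$ of type $(\eta)$ (resp.\ $(\alpha)$). When all the variables are set to $1$, the polynomial $Q_w^\eta$ becomes $\#\calQ_w^\eta$, and
\[
R_w^{(1)}+R_w^{(2)},\qquad R_w^{(3)},\qquad R_w^{(4)},\qquad R_w^{(5)}+R_w^{(6)}
\]
become the cardinalities of $\calR_w^{+,+}$, $\calR_w^{+,-}$, $\calR_w^{-,+}$ and $\calR_w^{-,-}$ respectively.

\subsection{Recurrence relations}

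For $b\neq c$, Ramassamy's linear operator $\Phi_{a,b,c}$ is defined on monomials by
\begin{equation}
\label{eq:Phi}
\Phi_{a,b,c}\Big(\prod_\ell X_\ell^{i_\ell}\Big)
=X_a^{i_b+1}\Big(\prod_{\ell\neq b,c}X_\ell^{i_\ell}\Big)\sum_{k=0}^{i_c}X_b^{i_c-k}X_c^{k}.
\end{equation}
The next statement gathers Theorems~3.2 and~3.5 of~\cite{R18}. Theorem~3.1 there is obtained by extracting coefficients in the first four identities. We write $w\epsilon$ for the word $w$ followed by the letter $\epsilon$.

\begin{theorem}
\label{thm:recurrences}
For every word $w$ of length at least $1$,
\begin{align*}
Q_{w+}^+&=\Phi_{2,2,1}Q_w^-+\Phi_{3,1,2}Q_w^+, & Q_{w-}^+&=\Phi_{1,1,2}Q_w^-,\\
Q_{w-}^-&=\Phi_{3,3,1}Q_w^++\Phi_{2,1,3}Q_w^-, & Q_{w+}^-&=\Phi_{1,1,3}Q_w^+.
\end{align*}
For every word $w$ of length at least $2$,
\begin{align*}
R_{w+}^{(1)}&=\Phi_{4,1,2}R_w^{(1)}+\Phi_{3,1,2}R_w^{(2)}+\Phi_{2,2,1}R_w^{(4)}, & R_{w-}^{(1)}&=\Phi_{1,1,2}R_w^{(4)},\\
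R_{w+}^{(3)}&=\Phi_{3,4,1}R_w^{(3)}+\Phi_{2,4,1}R_w^{(5)}+\Phi_{1,1,4}R_w^{(6)}, & R_{w-}^{(3)}&=\Phi_{4,4,1}R_w^{(6)},\\
R_{w-}^{(4)}&=\Phi_{4,4,1}R_w^{(1)}+\Phi_{3,1,4}R_w^{(2)}+\Phi_{2,1,4}R_w^{(4)}, & R_{w+}^{(4)}&=\Phi_{1,1,4}R_w^{(1)},\\
R_{w-}^{(6)}&=\Phi_{3,3,4}R_w^{(3)}+\Phi_{2,4,3}R_w^{(5)}+\Phi_{1,4,3}R_w^{(6)}, & R_{w+}^{(6)}&=\Phi_{4,4,3}R_w^{(3)},
\end{align*}
and
\begin{align*}
R_{w+}^{(2)}&=\Phi_{3,4,2}R_w^{(3)}+\Phi_{2,2,4}R_w^{(5)}, & R_{w-}^{(2)}&=\Phi_{4,4,2}R_w^{(5)}+\Phi_{1,4,2}R_w^{(6)},\\
R_{w+}^{(5)}&=\Phi_{4,1,3}R_w^{(1)}+\Phi_{1,1,3}R_w^{(2)}, & R_{w-}^{(5)}&=\Phi_{3,3,1}R_w^{(2)}+\Phi_{2,1,3}R_w^{(4)}.
\end{align*}
\end{theorem}

For the shortest words every element is marked, and Table~\ref{tab:types} gives
\[
Q_+^+=Q_-^-=R_{++}^{(1)}=R_{--}^{(2)}=R_{-+}^{(3)}=R_{+-}^{(4)}=R_{++}^{(5)}=R_{--}^{(6)}=1,
\]
the other initial values being $0$.

\section{Proof of Theorem~\ref{thm:main}}
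\label{sec:proofP}

\subsection{Proof idea}

Closing a line into a circle with an extra point $n+1$ turns the comparison of $i$ with $i+1$ into the orientation of the triple $(n+1,i,i+1)$. We would like to have the triple $(i+2,i,i+1)$ instead. We therefore lower the reference point from $n+1$ to $i+2$, one unit at a time. Each step costs a sign, which is why $w^*$ appears.

Geometrically, the first family of triples is the fan triangulation of a polygon and the second one is the zigzag triangulation. One passes from the first to the second by repeatedly cutting along an edge $\{k,k+1\}$ and turning one piece over, an operation known for graphs as a Whitney twist~\cite{W33}. Partial cyclic orders attached to subdivided polygons are studied in~\cite{PSTW24}. This picture only serves as motivation.

\subsection{Arc reversals}
\label{subsec:reversals}

Let $Z\in\calZ_{n+1}$ and $2\leq k\leq n$. The elements $k$ and $k+1$ cut the circle into two arcs. \emph{On each of the two arcs, reverse the order of the elements smaller than $k$, leaving all the other elements in place.} Call the result $\tau_k(Z)$. The map $\tau_k$ is clearly an involution of $\calZ_{n+1}$.

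\begin{lemma}
\label{lem:reversal}
Let $Z'=\tau_k(Z)$ and $1\leq i\leq n-1$. Then
\begin{align}
[k,i,i+1]_{Z'}&=-[k+1,i,i+1]_Z &&\text{if } k\geq i+2,\label{eq:lower}\\
[i+2,i,i+1]_{Z'}&=[i+2,i,i+1]_Z &&\text{if } k\leq i+1.\label{eq:keep}
\end{align}
\end{lemma}

\begin{proof}
In $Z$, the elements smaller than $k$ form a word $U$ on the arc from $k+1$ to $k$, and a word $V$ on the other arc. Read from $k+1$ in $Z$, they form $UV$. Read from $k$ in $Z'$, they form $V^{\mathrm{rev}}U^{\mathrm{rev}}=(UV)^{\mathrm{rev}}$. This proves~\eqref{eq:lower}. Equation~\eqref{eq:keep} holds because the elements $k,\ldots,n+1$ do not move and $k-1$ stays on its arc.
\end{proof}

\subsection{The bijection}
\label{subsec:bijection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\sigma\in\calS_n$, place each $j\in[n]$ on the circle in the $\sigma(j)$-th position after $n+1$. This identifies $\calS_n$ with $\calZ_{n+1}$, and $[n+1,i,i+1]$ is then the $i$-th letter $\delta_i$ of the descent pattern of $\sigma$.

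Apply $\tau_n,\tau_{n-1},\ldots,\tau_2$ in this order and call the result $Z$. Using~\eqref{eq:lower} for the first $n-1-i$ steps and~\eqref{eq:keep} for the remaining ones, we get
\[
[i,i+1,i+2]_Z=[i+2,i,i+1]_Z=(-1)^{n-1-i}\,\delta_i .
\]
Let $G(\sigma)$ be $Z$ if $n$ is even and the mirror image of $Z$ if $n$ is odd. Then $G$ is a composition of bijections and $[i,i+1,i+2]_{G(\sigma)}=(-1)^{i-1}\delta_i$, so $G(\sigma)\in\calP_w$ if and only if $\sigma\in\calS_{w^*}$.

Finally no $\tau_k$ moves $n$ or $n+1$, hence $c_Z(n+1,n)=\sigma(n)-1$, which gives~\eqref{eq:last}.
\end{proof}

For example, take the up/down permutation $\sigma=351624$. Writing each circle as a word that ends with $7$, we find
\[
3516247\arc{\tau_6}1536427\arc{\tau_5}4536127\arc{\tau_4}4526137\arc{\tau_3}4516237,
\]
and $\tau_2$ changes nothing. In the last circle all five triples $(i,i+1,i+2)$ are positively oriented, and there are $\sigma(6)-1=3$ elements on the arc from $7$ to $6$.

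\begin{remark}
\label{rem:same}
By the proof of Lemma~\ref{lem:reversal}, just before $\tau_k$ is applied the elements $1,\ldots,k$, read from $k+1$, are sorted by increasing values of $\sigma$ if $n-k$ is even and by decreasing values otherwise. The involutions $\tau_k,\ldots,\tau_2$ preserve the number of elements smaller than $k$ on the arc from $k$ to $k+1$. In $G(\sigma)$ this number is therefore $\#\{j<k\mid\sigma(j)<\sigma(k)\}$ for odd $k$ and $\#\{j<k\mid\sigma(j)>\sigma(k)\}$ for even $k$. These relations define the bijection $F$ of~\cite[Section~4.3]{R18}, so $G=F^{-1}$.
\end{remark}

\section{Proof of the recurrence relations}
\label{sec:proofQR}

Let $w$ have length $n-2$ and put $r=n+1$. Every element of $\calP_{w+}\sqcup\calP_{w-}$ arises exactly once by inserting $r$ into some $Z\in\calP_w$. The new letter $\epsilon$ is $+$ if $r$ falls on the arc from $q$ to $p$, and $-$ otherwise. After the insertion $p$ is no longer marked, and $q,r$ take over the roles of $p,q$.

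Suppose that $Z$ has type $(\alpha)$ and weight $\prod_\ell X_\ell^{i_\ell}$, and that $r$ is inserted on arc $c$. The pair $(\alpha,c)$ determines $\epsilon$ and the new type $(\beta)$. The insertion splits arc $c$ into two parts, and unmarking $p$ merges the two arcs that meet at $p$. Comparing the diagrams of $(\alpha)$ and $(\beta)$ in Table~\ref{tab:types}, one sees that the arcs are renumbered as follows, for the values of $a$ and $b$ listed in Table~\ref{tab:transitions}.
\begin{itemize}
\item If $p$ is not an endpoint of arc $c$, the arcs $a$ and $b$ that meet at $p$ merge into the new arc $a$. The two parts of arc $c$ become the new arcs $b$ and $c$.
\item If $p$ is an endpoint of arc $c$, the part adjacent to $p$ merges with the other arc at $p$, numbered $b$, into the new arc $b$. The other part becomes the new arc $c$. In this case we set $a=b$.
\end{itemize}
Any remaining arc keeps its number.

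\begin{table}[htbp]
\[
\begin{array}{c|c|c|c|c}
 & c=1 & c=2 & c=3 & c=4\\ \hline
(+) & -;\,(-);\,3,3 & +;\,(+);\,3,1 & +;\,(-);\,1,1 & \\
(-) & +;\,(+);\,2,2 & -;\,(+);\,1,1 & -;\,(-);\,2,1 & \\ \hline
(1) & -;\,(4);\,4,4 & +;\,(1);\,4,1 & +;\,(5);\,4,1 & +;\,(4);\,1,1\\
(2) & -;\,(5);\,3,3 & +;\,(1);\,3,1 & +;\,(5);\,1,1 & -;\,(4);\,3,1\\
(3) & +;\,(3);\,3,4 & +;\,(2);\,3,4 & +;\,(6);\,4,4 & -;\,(6);\,3,3\\
(4) & +;\,(1);\,2,2 & -;\,(1);\,1,1 & -;\,(5);\,2,1 & -;\,(4);\,2,1\\
(5) & +;\,(3);\,2,4 & -;\,(2);\,4,4 & -;\,(6);\,2,4 & +;\,(2);\,2,2\\
(6) & -;\,(3);\,4,4 & -;\,(2);\,1,4 & -;\,(6);\,1,4 & +;\,(3);\,1,1
\end{array}
\]
\caption{The entry in row $(\alpha)$ and column $c$ is $\epsilon;\,(\beta);\,a,b$.}
\label{tab:transitions}
\end{table}

For instance, inserting $r$ on arc $3$ of type $(1)$ gives the cyclic order $1,r,2,p,q$, so $\epsilon=+$. Unmarking $p$ leaves $1\arc3 r\arc1 2\arc4 q\arc2 1$, which is of type $(5)$. The old arcs $4$ and $1$ have merged into the new arc $4$, so $(a,b)=(4,1)$.

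In both cases the $i_c+1$ possible positions of $r$ share the $i_c$ elements of arc $c$ between the new arcs $b$ and $c$ in all possible ways, while $p$ and the $i_b$ elements of the old arc $b$ go to the new arc $a$. The sum of the resulting weights is thus the right-hand side of~\eqref{eq:Phi}. Summing over $Z$ and grouping the entries of Table~\ref{tab:transitions} according to $\epsilon$ and $(\beta)$ gives the sixteen identities of Theorem~\ref{thm:recurrences}.\qed

\end{document}
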